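\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\O{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal sets in high dimension]{Optimal sets for Dirichlet eigenvalues in high dimension and non-convexity of the attainable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the set of all pairs $(\lambda_1(\O),\lambda_2(\O))$ of Dirichlet eigenvalues of open sets $\O\subset\R^d$ of given measure. This set has long been conjectured to be convex. We prove that it is not convex when $d$ is large enough. In the same dimensions we find a weight $\alpha\in(0,1/2)$ for which $\alpha\lambda_1+(1-\alpha)\lambda_2$ has two minimizers with different spectra. Both facts come from a general limit theorem: for every $k$, as $d\to\infty$, the optimization of the first $k$ eigenvalues converges to the optimization of the first $k$ eigenvalues of $-\Delta+W$ under the constraint $\int e^{-W}\le1$.
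\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the shape optimization problem
\begin{equation}\label{e:shapeopt}
\min\big\{\alpha_1\lambda_1(\O)+\cdots+\alpha_k\lambda_k(\O)\ :\ \O\subset\R^d\text{ open},\ |\O|=\omega_d\big\},
\end{equation}
where the weights $\alpha_i$ are positive, $\omega_d$ is the measure of the unit ball, and $\lambda_1(\O)\le\lambda_2(\O)\le\cdots$ are the eigenvalues of the Dirichlet Laplacian on $\O$. For $k=2$, problem \eqref{e:shapeopt} asks for the supporting lines of the {\it attainable set}
\[
\E_d=\big\{(\lambda_1(\O),\lambda_2(\O))\ :\ \O\subset\R^d\text{ open},\ |\O|=\omega_d\big\}.
\]
The lower boundary of $\E_d$ encodes all the sharp inequalities which interpolate between those of Faber--Krahn and of Krahn--Szeg\H o. The convexity conjecture states that $\E_d$ is convex, so that the linear inequalities would imply all the others. Our main result is the following.

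\begin{teo}\label{t:main}
There exists $d_0$ such that the following holds for every $d\ge d_0$.
\begin{enumerate}
\item The set $\E_d$ is not convex, and neither is its closure.
\item For some $\alpha^{(d)}\in(0,1/2)$, the functional $\alpha^{(d)}\lambda_1+(1-\alpha^{(d)})\lambda_2$ has two minimizers $\O_d'$ and $\O_d''$ among the open sets of measure $\omega_d$, with
\[
\lambda_2(\O'_d)-\lambda_1(\O'_d)=o(d)\qquad\text{and}\qquad\lambda_2(\O''_d)-\lambda_1(\O''_d)\ge c\,d
\]
as $d\to\infty$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{teo}

We obtain it by identifying the limit of \eqref{e:shapeopt}, for every $k$, as $d\to\infty$. Let $\mu_d$ be the first eigenvalue of the unit ball of $\R^d$. For $|\O|=\omega_d$ we set
\[
\ell_i(\O)=\frac d2\Big(\frac{\lambda_i(\O)}{\mu_d}-1\Big),
\]
and we let $\A_d\subset\R^k$ be the closure of
\[
\big\{t\in\R^k\ :\ \text{there is an open set $\O\subset\R^d$ with $|\O|=\omega_d$ and $\ell_i(\O)\le t_i$ for all $i\le k$}\big\}.
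\]
An {\it admissible potential} is a function $W\in L^\infty(B)$, defined on a ball $B$ of some space $\R^m$, such that $\int_Be^{-W}\le1$. We denote by $e_1(W)<e_2(W)\le\cdots$ the Dirichlet eigenvalues on $B$ of
\[
-\Delta+W-c_m,\qquad c_m=m+\frac m2\log\pi,
\]
and we let $\A_\infty\subset\R^k$ be the closure of
\[
\big\{t\in\R^k\ :\ \text{there is an admissible $W$ with $e_i(W)\le t_i$ for all $i\le k$}\big\}.
\]

\begin{teo}[The limit problem]\label{t:limit}
For every $k\ge1$, the sets $\A_d$ converge to $\A_\infty$ in the following sense.
\begin{enumerate}
\item For every $T>0$ there is a sequence $\eps_d\to0$ such that $t+\eps_d(1,\dots,1)\in\A_\infty$ whenever $t\in\A_d$ and $\max_it_i\le T$.
\item Every point of $\A_\infty$ is the limit of a sequence of points $t^{d}\in\A_d$.
\end{enumerate}
In particular, the minimum in \eqref{e:shapeopt} equals
$\mu_d\sum_i\alpha_i+\frac d2\min_{t\in\A_\infty}\sum_i\alpha_it_i+o(d)$.
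\end{teo}

For $k=2$, the union of two equal balls gives the point $P=(\log2,\log2)$ of $\A_\infty$. We describe the boundary of $\A_\infty$ near $P$ by the function
\[
\Phi(\delta)=\max\big\{s\ :\ (\log2-s,\log2+\delta)\in\A_\infty\big\},\qquad\delta\ge0.
\]

\begin{teo}[The limit set near two balls]\label{t:corner}
There are constants $0<c<C$ such that, for every small enough $\delta>0$,
\begin{equation}\label{e:corner}
\delta+c\,\frac{\delta}{\log(1/\delta)}\le\Phi(\delta)\le\delta+C\,\frac{\delta}{\log(1/\delta)}.
\end{equation}
\end{teo}

So the boundary of $\A_\infty$ leaves $P$ with slope exactly $-1$ and then passes strictly below its tangent line. A convex set cannot do this.

The attainable set was first studied in the plane by Wolf and Keller \cite{wk}. Bucur, Buttazzo and Figueiredo \cite{bbf} proved in every dimension that it is closed (when quasi-open sets are allowed) and convex in the two coordinate directions. For the question of its full convexity we refer to \cite{bbf,henrot,buttazzo,bnp}, and for planar computations to \cite{ah}. Brasco, Nitsch and Pratelli \cite{bnp} showed that, in each fixed dimension, the boundary of $\E_d$ has a {\it horizontal} tangent at the point given by two balls. By Theorem \ref{t:corner}, this behavior is confined to a region which shrinks to $P$ as $d\to\infty$. Convex combinations of low eigenvalues were studied by Iversen and Mazzoleni \cite{im}, and the local minimality of the ball for sums of eigenvalues by Baur \cite{baur}. The limit $d\to\infty$ for the single eigenvalue $\lambda_2$, under a perimeter constraint, was computed by van den Berg and Iversen \cite{bi}.

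The existence and regularity theory for \eqref{e:shapeopt} is well developed. Minimizers exist by \cite{bucur,mp} and their eigenfunctions are Lipschitz continuous by \cite{bmpv}. The partial regularity of their boundary is proved in \cite{mtv,kl}, and it was extended to sums of eigenvalues of operators in divergence form by Trey \cite{trey}. These results are local and say nothing about the value of the minimum or the number of minimizers, which are the subject of this paper.

Our method is asymptotic. We do not compute $d_0$, and the conjecture remains open in low dimensions, in particular in the plane.

\subsection{Preliminaries and notations}
Throughout, $k$ is fixed. In Section \ref{s:limit} the constants $c,C$ and the errors $o(1)$ may depend on the fixed data of each statement, but not on $d$ or on the set $\O$. In Section \ref{s:two} all constants are absolute. The Faber--Krahn and Krahn--Szeg\H o inequalities read
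\begin{equation}\label{e:fk}
\ell_1(\O)\ge0,\qquad\ell_2(\O)\ge\tfrac d2\big(2^{2/d}-1\big)\ge\log2,
\end{equation}
and two equal balls have $\ell_1=\ell_2=\frac d2(2^{2/d}-1)\to\log2$.

We use the following known facts on optimal sets. Part (1) is proved in \cite{mp} (see also \cite{bucur}) and part (2) in \cite{bmpv} (see also \cite{kl}).

\begin{teo}\label{t:known}
Let $F:(0,\infty)^k\to(0,\infty)$ be continuous, one-homogeneous and non-decreasing in each variable.
\begin{enumerate}
\item The functional $F(\lambda_1(\O),\dots,\lambda_k(\O))$ has a minimizer among the quasi-open sets of measure $\omega_d$.
\item If, in addition, $F$ is of class $C^1$ with $0<c\le\partial_iF\le C$ for all $i$, then every minimizer has orthonormal eigenfunctions $u_1,\dots,u_k$, corresponding to $\lambda_1,\dots,\lambda_k$, which are Lipschitz continuous in $\R^d$ once extended by zero.
\end{enumerate}
\end{teo}

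By homogeneity, the problem with a measure constraint and the problem with a penalization of the measure have the same minimizers up to dilations. In case (2) we set $U=(u_1,\dots,u_k)$. The open set $\{U\neq0\}$ has the same first $k$ eigenvalues as the minimizer and no larger measure, so it is itself a minimizer.

The first two positive zeros of the Bessel function $J_\nu$ satisfy
\begin{equation}\label{e:bessel}
j_{\nu,s}=\nu+a_s\nu^{1/3}+O(\nu^{-1/3}),\qquad s=1,2,\qquad0<a_1<a_2,
\end{equation}
see \cite[\S10.21(vii)]{dlmf}, and $\mu_d=j_{d/2-1,1}^2$. For a fixed $m$ we write
\[
\R^d=\R^m\times\R^n\ni(x,z),\qquad n=d-m,\qquad\kappa=\fr(n):=\frac{2\mu_n}{n},\qquad\xi=\sqrt\kappa\,x.
\]
By \eqref{e:bessel} and Stirling's formula we have, as $d\to\infty$,
\begin{equation}\label{e:asym}
\frac{2\kappa}{d}\to1,\qquad\frac{2\mu_d}{d\kappa}\to1,\qquad\frac{\mu_d-\mu_n}{\kappa}\to m,\qquad\kappa^{m/2}\frac{\omega_d}{\omega_n}\to\pi^{m/2}.
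\end{equation}

For functions on $\R^m$ we set $\Q_W(f)=\int\big(|\nabla f|^2+(W-c_m)f^2\big)$, and $\|\cdot\|$ always denotes an $L^2$ norm. The sharp logarithmic Sobolev inequality (see \cite[Theorem 8.14]{ll}) states that $\int|\nabla f|^2-c_m\|f\|^2\ge\int f^2\log(f^2/\|f\|^2)$. Hence, if $W$ is admissible and $0\ne f\in H^1_0(B)$ vanishes outside a set $S\subset B$, Jensen's inequality gives
\begin{equation}\label{e:lsi}
\Q_W(f)\ge\int f^2\log\frac{f^2e^W}{\|f\|^2}\ge-\|f\|^2\log\int_Se^{-W}.
\end{equation}

\subsection{General strategy and main points of the proof}
In Section \ref{s:sym} we show that optimal sets are invariant under all the rotations of a subspace whose codimension depends only on $k$. This is an application of the reflection method of Lopes \cite{lopes} and Mari\c s \cite{maris}, and it is where the regularity theory enters. In Section \ref{s:limit} we slice a symmetric set along this subspace. The logarithm of the measure of the slices becomes the potential $-W$, as in the Born--Oppenheimer approximation for thin domains. The slices are arbitrary radial sets, so we need a gap estimate which does not depend on their shape (Lemma \ref{l:radial}).

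Section \ref{s:two} is devoted to the limit problem for $k=2$. The lower bound in \eqref{e:corner} comes from two distant Gaussian wells, in the spirit of the binding estimates of Gontier, Lewin and Nazar \cite{gln}. The upper bound has to hold for all potentials. We reduce it to an estimate of a mixing entropy, which we control through the distribution of the angle $\arctan(f_2/f_1)$ of the first two eigenfunctions (Proposition \ref{p:gap}). Theorem \ref{t:main} is deduced in Section \ref{s:proof}.

\section{Symmetry of the optimal sets}\label{s:sym}
We prove that, up to an arbitrarily small error, every set can be replaced by one which is radial in all but a bounded number of variables.

\begin{prop}\label{p:sym}
Let $m=k(k+2)$ and $d>m$. For every open set $\O_0\subset\R^d$ of measure $\omega_d$ and every $\eps>0$ there is an open set $\O$ of measure $\omega_d$ such that
\[
\lambda_i(\O)\le(1+\eps)\lambda_i(\O_0)\qquad\text{for every }i\le k,
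\]
and such that $\O$, as well as a system of continuous orthonormal eigenfunctions $u_1,\dots,u_k$ on $\O$, is invariant under the orthogonal transformations of the variable $z\in\R^{d-m}$.
\end{prop}

\begin{proof}
Set $\Lambda_i=\lambda_i(\O_0)$ and
\[
F(\lambda)=\Big(\sum_i(\lambda_i/\Lambda_i)^q\Big)^{1/q}+\frac1q\sum_i\lambda_i/\Lambda_i,
\]
with $q>1$ so large that $k^{1/q}+k/q\le1+\eps$. Let $\O=\{U\ne0\}$ be the open minimizer given by Theorem \ref{t:known}. Comparison with $\O_0$ gives the bound on the eigenvalues. The set $\O$ has at most $k$ connected components. Otherwise we could remove one without changing $\lambda_1,\dots,\lambda_k$, and then dilate.

Consider the finite signed measures
\[
u_iu_j\,dy,\qquad\nabla u_i\cdot\nabla u_j\,dy\quad(1\le i\le j\le k),\qquad\mathbf 1_G\,dy\quad(G\text{ a component of }\O).
\]
There are at most $m$ of them. We call a unit vector $v$ {\it bisecting} if each of these measures gives the same mass to $\{y\cdot v>0\}$ and to $\{y\cdot v<0\}$. By the Borsuk--Ulam theorem, every subspace of dimension $m+1$ contains a bisecting vector.

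{\it Step 1. If $v$ is bisecting, the reflection $R$ across $v^\perp$ preserves $U$ and each component of $\O$.} Let $U'=U$ on $\{y\cdot v\ge0\}$ and $U'=U\circ R$ elsewhere, and let $\O'=\{U'\neq0\}$. Then $|\O'|=\omega_d$ and
\[
\int u_i'u_j'=\delta_{ij},\qquad\int\nabla u_i'\cdot\nabla u_j'=\lambda_i(\O)\delta_{ij}.
\]
The min-max principle gives $\lambda_i(\O')\le\lambda_i(\O)$, and equality holds for all $i\le k$ because $F$ is strictly increasing. By induction on $i$, each $u_i'$ is then an eigenfunction on $\O'$. So $U'$ is real analytic in $\O'$.

Let $G$ be a component of $\O$. It has positive measure on both sides of $v^\perp$, and hence meets $v^\perp$. Near a point of $G\cap v^\perp$ the maps $U$ and $U'$ are analytic and agree on one side, so $U=U\circ R$ near this point. Thus the set $G_0$ of the points of $G$ near which $U=U\circ R$ is open and non-empty. If $y\in G\cap\overline{G_0}$, then $U(Ry)=U(y)\neq0$ by continuity. Both $U$ and $U\circ R$ are then analytic in a ball around $y$, which gives $y\in G_0$. Therefore $G_0=G$. The set $R(G)\subset\O$ is connected and meets $G$, so $R(G)=G$. Since $G$ is arbitrary, $U=U\circ R$ in $\R^d$.

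{\it Step 2.} Let $Z$ be a subspace of maximal dimension all of whose unit vectors are bisecting. Suppose that $\dim Z<d-m$. Then $Z^\perp$ contains a bisecting vector $v$. Let $S$ be the linear map equal to $-\mathrm{Id}$ on $Z\oplus\R v$ and to $\mathrm{Id}$ on the orthogonal complement. It is a product of reflections as in Step 1, so it preserves all our measures. For every unit vector $w\in Z\oplus\R v$, it exchanges the two sides of $w^\perp$. Hence $w$ is bisecting, which contradicts the choice of $Z$. So $\dim Z\ge d-m$, and the conclusion follows from Step 1 after a rotation.
\end{proof}

\section{The limit problem}\label{s:limit}
This section contains the proof of Theorem \ref{t:limit}. We first associate a potential to a symmetric set, and then a set to a potential.

\subsection{From sets to potentials}
For $v\in H^1(\R^n)$ we write
\[
q(v)=\frac1\kappa\int_{\R^n}\big(|\nabla v|^2-\mu_nv^2\big).
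\]
If $v\in H^1_0(O)$, where $O\subset\R^n$ is open and $|O|=\omega_ne^{-V}$, the Faber--Krahn inequality gives
\begin{equation}\label{e:slicefk}
q(v)\ge\tfrac n2\big(e^{2V/n}-1\big)\|v\|^2\ge V\|v\|^2.
\end{equation}
The next lemma says that all radial functions of low energy are almost proportional to one and the same function. Let $\phi_n$ be the normalized first eigenfunction of the ball of $\R^n$ with center $0$ and radius $R_n=(2n^3)^{1/n}$, and set $v^\perp=v-\langle v,\phi_n\rangle\phi_n$.

\begin{lm}\label{l:radial}
Let $n$ be large, let $O\subset\R^n$ be a radial open set with $|O|\le n\omega_n$, and let $v\in H^1_0(O)$ be radial. Then
\[
q(v)\ge c\,n^{1/3}\|v^\perp\|^2-C\log n\,\|v\|^2.
\]
\end{lm}

\begin{proof}
The shell $\{n^{3/n}<|z|<R_n\}$ has measure $n^3\omega_n>|O|$, so it contains a sphere $\{|z|=r_0\}$ disjoint from $O$. Write $v=v_0+v_1$, where $v_0$ is the part of $v$ inside this sphere. The first two radial eigenvalues of the ball of radius $R_n$ are $j_{n/2-1,s}^2R_n^{-2}$, $s=1,2$, and $R_n^{-2}=1-O(n^{-1}\log n)$. Hence \eqref{e:bessel} gives
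\[
q(v_0)\ge c\,n^{1/3}\|v_0^\perp\|^2-C\log n\,\|v_0\|^2.
\]
Let $I$ be the set of the radii $r>r_0$ of the spheres contained in $O$. We have $n\omega_nr_0^{n-1}|I|\le|O|$, so $|I|\le n^{-2}$. Setting $\tilde v=r^{(n-1)/2}v_1\in H^1_0(I)$, we get
\[
\int|\nabla v_1|^2=n\omega_n\int_I\Big(\tilde v'^2+\frac{(n-1)(n-3)}{4r^2}\tilde v^2\Big)dr\ge n^4\|v_1\|^2,
\]
and hence $q(v_1)\ge n\|v_1\|^2$. We conclude since $q(v)=q(v_0)+q(v_1)$ and $\|v^\perp\|^2\le2\|v_0^\perp\|^2+2\|v_1\|^2$.
\end{proof}

\begin{oss}[Unbounded potentials]\label{r:trunc}
Let $W:\R^m\to(-\infty,+\infty]$ satisfy $\int e^{-W}\le1$. Suppose that for each $i\le k$ there is an $i$-dimensional space of functions $f\in H^1(\R^m)$ with $\int|W|f^2<\infty$ and $\Q_W(f)\le t_i\|f\|^2$. Then $t\in\A_\infty$. To see this, multiply the test functions by a cutoff supported in a large ball $B$. Then replace $W$ on $B$ by the admissible potential $\max(-M,\min(W,M))+\log(1+|B|e^{-M})$. By dominated convergence, the change in the Rayleigh quotients is as small as we wish if first $B$ and then $M$ are large enough.
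\end{oss}

\begin{proof}[Proof of Theorem \ref{t:limit} (1)]
Let $m=k(k+2)$. It is enough to consider $t=(\ell_1(\O),\dots,\ell_k(\O))$, where $\O$ is symmetric as in Proposition \ref{p:sym} and $\ell_k(\O)\le T+1$. We use the coordinates $(\xi,z)$ and define $V(\xi)$ by $|\O_\xi|=\omega_ne^{-V(\xi)}$, where $\O_\xi\subset\R^n$ is the slice of $\O$ over $\xi$. By \eqref{e:asym},
\begin{equation}\label{e:vol}
\int_{\R^m}e^{-V}d\xi=\pi^{m/2}+o(1).
\end{equation}
Fix $i\le k$ and a function $u$ in the span of $u_1,\dots,u_i$, normalized so that $\iint u^2\,d\xi\,dz=1$. For almost every $\xi$, the function $u_\xi=u(\xi,\cdot)$ is radial and belongs to $H^1_0(\O_\xi)$. Again by \eqref{e:asym},
\begin{equation}\label{e:energy}
\iint|\nabla_\xi u|^2+\int q(u_\xi)\,d\xi\le\frac{\lambda_i(\O)-\mu_n}{\kappa}=\ell_i(\O)+m+o(1).
\end{equation}
Set $w(\xi)=\|u_\xi\|$ and $f(\xi)=\langle u_\xi,\phi_n\rangle$. Then $w^2=f^2+\|u_\xi^\perp\|^2$, and both $|\nabla w|^2$ and $|\nabla f|^2$ are bounded by $\int|\nabla_\xi u|^2dz$.

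{\it Step 1. Large slices.} By \eqref{e:slicefk} and \eqref{e:energy} we have $\int(|\nabla w|^2+Vw^2)\le C$. By \eqref{e:vol}, the negative part $V^-$ is bounded in $L^{m+1}(\R^m)$. The exponent $2+2/m$ is subcritical, so the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int V^-w^2\le C\|w\|_{L^{2+2/m}}^2\le\frac12\int|\nabla w|^2+C.
\]
Hence $\|w\|_{H^1}\le C$ and $\int|V|w^2\le C$. Let $N=\{V<-\log n\}$. On $N$ we have $(V^-)^{m+1}\le Cn^{-1/2}e^{-V}$, and therefore
\begin{equation}\label{e:large}
\int_Nw^2\le\int_NV^-w^2\le C\|V^-\|_{L^{m+1}(N)}=o(1).
\end{equation}

{\it Step 2. The other slices.} From \eqref{e:slicefk}, \eqref{e:energy} and \eqref{e:large} we get $\int_{\R^m\setminus N}q(u_\xi)\le C$. Lemma \ref{l:radial} applies for $\xi\notin N$ and yields
\[
\int_{\R^m\setminus N}\|u_\xi^\perp\|^2\le Cn^{-1/3}\log n.
\]
Since $V^-\le\log n$ outside $N$, this and \eqref{e:large} show that $\int_{\R^m}(1+V^-)\|u_\xi^\perp\|^2=o(1)$. It follows that
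\[
\|f\|^2=1-o(1)\qquad\text{and}\qquad\int Vf^2\le\int Vw^2+o(1)\le\int q(u_\xi)+o(1).
\]

{\it Step 3. Conclusion.} Let $W=V+\log\int e^{-V}$. Then $\int e^{-W}=1$ and, by \eqref{e:vol}, $W-c_m=V-m+o(1)$. So \eqref{e:energy} gives
\[
\Q_W(f)\le\big(\ell_i(\O)+o(1)\big)\|f\|^2.
\]
All the errors are uniform in $u$ and $\O$. The map $u\mapsto f$ is linear, and it is injective for large $d$. Remark \ref{r:trunc} completes the proof.
\end{proof}

\subsection{From potentials to sets}

\begin{proof}[Proof of Theorem \ref{t:limit} (2)]
Let $t\in\A_\infty$ and $\eps>0$. Choose an admissible potential $W$ on a ball $B\subset\R^m$ with $e_i(W)<t_i+\eps$, and $i$-dimensional spaces $X_i\subset C_c^\infty(B)$ on which $\Q_W(f)\le(t_i+\eps)\|f\|^2$. After mollifying $W$, adding a small constant and replacing $\eps$ by $2\eps$, we may assume that $W\in C^\infty(\overline B)$. Set $V=W-\frac m2\log\pi$ and, in the coordinates $(\xi,z)$,
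\[
\O=\big\{(\xi,z)\ :\ \xi\in B,\ |z|<r(\xi)\big\},\qquad r=e^{-V/n}.
\]
By \eqref{e:asym}, the measure of $\O$ in the original coordinates is
\begin{equation}\label{e:vol2}
|\O|=\omega_n\kappa^{-m/2}\int_Be^{-V}\le\omega_d(1+o(1)).
\end{equation}
Let $\phi$ be the normalized first eigenfunction of the unit ball of $\R^n$. Integrating by parts, we see that $\frac n2\phi+z\cdot\nabla\phi$ is orthogonal to $\phi$ and that
\[
\Big\|\frac n2\phi+z\cdot\nabla\phi\Big\|^2=\|z\cdot\nabla\phi\|^2-\frac{n^2}4\le\mu_n-\frac{n^2}{4}=O(n^{4/3}).
\]
For $f\in X_i$ let $u(\xi,z)=f(\xi)r^{-n/2}\phi(z/r)\in H^1_0(\O)$. For every $\xi$ we have $\|u_\xi\|^2=f^2$ and
\[
\int|\nabla_\xi u|^2dz=|\nabla f|^2+O(n^{-2/3})|\nabla V|^2f^2,\qquad q(u_\xi)=\frac n2\big(e^{2V/n}-1\big)f^2=(V+o(1))f^2.
\]
The min-max principle gives $(\lambda_i(\O)-\mu_n)/\kappa\le t_i+2\eps+m+o(1)$. By \eqref{e:vol2}, dilating $\O$ to measure $\omega_d$ multiplies its eigenvalues by at most $1+o(1/d)$. By \eqref{e:asym}, the dilated set has $\ell_i\le t_i+2\eps+o(1)$. Since $\eps$ is arbitrary, (2) follows.

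The last assertion of the theorem follows from (1) and (2), because all the sets $\A_d$ lie in $[0,\infty)^k$ and $2\mu_d/d=d/2+o(d)$.
\end{proof}

\section{The first two eigenvalues in the limit problem}\label{s:two}
From now on $k=2$. In this section we prove Theorem \ref{t:corner}. By \eqref{e:fk} and Theorem \ref{t:limit}, we have $P\in\A_\infty\subset[0,\infty)\times[\log2,\infty)$. In particular, $\Phi$ is well defined, non-negative and non-decreasing.

\subsection{Two Gaussian wells}

\begin{prop}\label{p:gauss}
The first inequality in \eqref{e:corner} holds for every small enough $\delta>0$.
\end{prop}

\begin{proof}
Take $m=1$ and $R$ large. Let $\gamma_\pm(\xi)=\pi^{-1/4}e^{-(\xi\mp R)^2/2}$ and define $W$ by $e^{-W}=\frac12(\gamma_+^2+\gamma_-^2)$. Then $\int e^{-W}=1$ and $S:=\int\gamma_+\gamma_-=e^{-R^2}$. From $-\gamma_+''+(\xi-R)^2\gamma_+=\gamma_+$ we obtain
\[
-\gamma_+''+(W-c_1-\log2)\gamma_+=-L\gamma_+,\qquad L(\xi)=\log\big(1+e^{-4R\xi}\big).
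\]
As $R\to\infty$, dominated convergence gives
\begin{align*}
A&:=\int L\gamma_+^2=\frac{S}{R\sqrt\pi}\int_\R\log\big(1+e^{-4s}\big)e^{2s-s^2/R^2}ds\sim a\,\frac SR,\\
A'&:=\int L\gamma_+\gamma_-=\frac S{\sqrt\pi}\int_\R L(\xi)e^{-\xi^2}d\xi\sim\frac{2RS}{\sqrt\pi},
\end{align*}
where $a>0$ is a constant. The potential is even, so $\gamma_++\gamma_-$ and $\gamma_+-\gamma_-$ are orthogonal both in $L^2$ and for $\Q_W$. Their Rayleigh quotients are $\log2-s_R$ and $\log2+\delta_R$, where
\[
s_R=\frac{A'+A}{1+S},\qquad\delta_R=\frac{A'-A}{1-S}.
\]
By Remark \ref{r:trunc} we have $\Phi(\delta_R)\ge s_R$. Moreover,
\[
s_R-\delta_R=\frac{2(A-SA')}{1-S^2}\sim2a\,\frac SR\qquad\text{and}\qquad\frac{\delta_R}{\log(1/\delta_R)}\sim\frac{2}{\sqrt\pi}\,\frac SR.
\]
Since $\delta_R$ is continuous, positive for large $R$ and tends to $0$, the proposition follows.
\end{proof}

\subsection{Potentials with a small spectral gap}
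We now show that no potential does better than the two Gaussian wells, up to a constant factor.

\begin{prop}\label{p:gap}
There are constants $g_0,C_0>0$ with the following property. If $W$ is admissible and $g:=e_2(W)-e_1(W)\le g_0$, then
\begin{equation}\label{e:gap}
e_1(W)+e_2(W)\ge2\log2-C_0\,\frac{g}{\log(1/g)}.
\end{equation}
\end{prop}

We write $e_i=e_i(W)$. Inequality \eqref{e:gap} is obvious if $e_1\ge\log2$, so in the rest of this subsection we assume that $g$ is small and that
\begin{equation}\label{e:e2}
e_2\le\log2+g.
\end{equation}
Let $f_1>0$ and $f_2$ be orthonormal eigenfunctions for $e_1$ and $e_2$. They belong to $C^1(\overline B)$. We write
\[
f_1+if_2=\sqrt\rho\,e^{i\theta},\qquad\theta:B\to(-\pi/2,\pi/2),
\]
and note that $\sqrt\rho\,|\nabla\theta|$ is bounded. Hence $f_j\psi(\theta)\in H^1_0(B)$ for every Lipschitz function $\psi$. Let $\sigma$ and $\tau$ be the images under $\theta$ of the measures $\rho\,d\xi$ and $e^{-W}d\xi$. Then
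\begin{equation}\label{e:moments}
\tau(\R)\le1,\qquad\sigma(\R)=2,\qquad\int e^{2is}\,d\sigma(s)=\int_B(f_1+if_2)^2=0.
\end{equation}
We will use three lemmas. The first one reduces the problem to one variable.

\begin{lm}\label{l:cap}
For every Lipschitz function $\psi$ on $[-\pi/2,\pi/2]$ with $\int\psi^2d\sigma>0$ we have
\begin{equation}\label{e:cap}
\Big(\log\frac1{\tau(\{\psi\ne0\})}-e_2\Big)\int\psi^2\,d\sigma\le g\int_{-\pi/2}^{\pi/2}\psi'(s)^2\,ds.
\end{equation}
In particular, if $J$ is a closed interval with $\sigma(J)\ge p>0$ and $J^t$ is its open $t$-neighborhood, then
\begin{equation}\label{e:nbhd}
\tau(J^t)\ge\frac12\exp\Big(-g-\frac{2g}{tp}\Big).
\end{equation}
\end{lm}

\begin{proof}
Test the equation of $f_j$ with $f_j\psi(\theta)^2$ and sum over $j$. This gives
\[
\sum_{j=1}^2\Q_W\big(f_j\psi(\theta)\big)\le e_2\int\psi^2d\sigma+\int_B\rho\,\psi'(\theta)^2|\nabla\theta|^2.
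\]
By \eqref{e:lsi}, the left-hand side is at least $-\log\tau(\{\psi\neq0\})\int\psi^2d\sigma$. To estimate the last integral, let $\chi(s)=\int_{-\pi/2}^s\psi'^2$. Test the equation of $f_2$ with $f_1\chi(\theta)$ and that of $f_1$ with $f_2\chi(\theta)$, and subtract. Since $f_1\nabla f_2-f_2\nabla f_1=\rho\nabla\theta$, we get
\[
\int_B\rho\,\chi'(\theta)|\nabla\theta|^2=g\int_B\chi(\theta)f_1f_2\le g\,\|\chi\|_{L^\infty},
\]
which proves \eqref{e:cap}. The choice $\psi=(1-\operatorname{dist}(\cdot,J)/t)^+$ and \eqref{e:e2} give \eqref{e:nbhd}.
\end{proof}

The second lemma locates most of the mass of $\sigma$ near two points. We fix $K=1000$.

\begin{lm}\label{l:two}
There are points $\theta_-<\theta_+$ in $[-\pi/2,\pi/2]$, with $\theta_+-\theta_-\ge1$, and closed intervals $I_\pm\ni\theta_\pm$ of length at most $400Kg$, such that $\sigma(I_\pm)\ge0.95$.
\end{lm}

\begin{proof}
For $1\le j\le199$ let $b_j=\inf\{s:\sigma((-\infty,s])\ge j/100\}$, and set $b_0=-\pi/2$ and $b_{200}=\pi/2$. Then $\sigma([b_j,b_l])\ge(l-j)/100$ for $j\le l$. Write $J_j=[b_j,b_{j+1}]$, and call an index $j\in\{1,\dots,198\}$ {\it long} if $|J_j|>2Kg$.

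Suppose that $j$ and $l\ge j+2$ are both long. Then the $Kg$-neighborhoods of $J_0$, $J_{j+1}$ and $J_{199}$ are pairwise disjoint. By \eqref{e:nbhd}, each of them has $\tau$-measure at least $\frac12e^{-g-1/5}>\frac13$, which contradicts $\tau(\R)\le1$. Hence there is $j\in\{1,\dots,197\}$ such that no index other than $j$ and $j+1$ is long. Set
\[
I_-=[b_1,b_j],\qquad I_+=[b_{j+2},b_{199}],\qquad\theta_-=b_1,\qquad\theta_+=b_{199}.
\]
These intervals have length at most $400Kg$. They satisfy $\sigma(I_\pm)\ge p_\pm$, where $p_-=(j-1)/100$ and $p_+=(197-j)/100$, so that $p_-+p_+=1.96$.

By \eqref{e:moments} we have $\int\cos^2(s-s_0)\,d\sigma(s)=1$ for every $s_0$. So an interval of length $l<\pi$ has $\sigma$-measure at most $\cos^{-2}(l/2)$. For small $g$ this gives $p_\pm\le1.01$, and hence $p_\pm\ge0.95$. It also gives $\theta_+-\theta_-\ge1$, because $\sigma([\theta_-,\theta_+])\ge1.98$.
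\end{proof}

The third lemma gains a logarithm. The reason is that the neighborhoods of $\theta_\pm$ use up almost all of $\tau$. We write $D(s)=\min(|s-\theta_-|,|s-\theta_+|)$.

\begin{lm}\label{l:tail}
For every $t\in[2g,\pi]$ we have
\[
\sigma(\{D\ge t\})\le\frac{Cg}{t\log(t/g)}.
\]
\end{lm}

\begin{proof}
Let $400Kg\le t\le1/6$. The sets $I_\pm^t$ are disjoint and contained in $\{D<2t\}$. By \eqref{e:nbhd}, each of them has $\tau$-measure at least $\frac12(1-4g/t)$. Hence $\tau(\{D\ge2t\})\le4g/t$. We apply \eqref{e:cap} with $\psi=\min\big(1,(D-2t)^+/t\big)$ and use $e_2\le1$ to get
\[
\Big(\log\frac t{4g}-1\Big)\,\sigma(\{D\ge3t\})\le\frac{4g}t.
\]
This proves the lemma in the range $[1200Kg,1/2]$. The remaining values of $t$ are covered by increasing $C$, since $\sigma(\{D\ge t\})$ is non-increasing and at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
The functions
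\[
v_1=\sqrt\rho\,\cos(\theta-\theta_-),\qquad v_2=\sqrt\rho\,\sin(\theta-\theta_-)
\]
form an orthonormal basis of the span of $f_1$ and $f_2$. Let $h(p)=-p\log p-(1-p)\log(1-p)$. The first inequality in \eqref{e:lsi} gives
\[
e_1+e_2=\Q_W(v_1)+\Q_W(v_2)\ge\int_B\rho\log(\rho e^W)-\int h\big(\cos^2(s-\theta_-)\big)\,d\sigma(s).
\]
By Jensen's inequality the first integral is at least $2\log2$. Since $h(p)\le C\big(p(1-p)\big)^{3/4}$, we obtain
\begin{equation}\label{e:mix}
e_1+e_2\ge2\log2-C\int|\sin2(s-\theta_-)|^{3/2}\,d\sigma(s).
\end{equation}
By Lemma \ref{l:tail} we have $\int D\,d\sigma\le Cg\log(1/g)$ and
\begin{equation}\label{e:D32}
\int D^{3/2}d\sigma\le Cg^{3/2}+Cg\int_{2g}^\pi\frac{dt}{\sqrt t\,\log(t/g)}\le\frac{Cg}{\log(1/g)},
\end{equation}
as one sees by splitting the last integral at $t=\sqrt g$.

Set $\beta=\sin2(\theta_+-\theta_-)$. The function $\sin2(s-\theta_-)$ is within $2D(s)$ of $\beta$ if $s$ is closer to $\theta_+$ than to $\theta_-$, and within $2D(s)$ of $0$ otherwise. By \eqref{e:moments} its integral against $\sigma$ vanishes. Therefore
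\[
0.95\,|\beta|\le2\int D\,d\sigma\le Cg\log(1/g).
\]
Finally $|\sin2(s-\theta_-)|\le2D(s)+|\beta|$, so \eqref{e:gap} follows from \eqref{e:mix} and \eqref{e:D32}.
\end{proof}

\subsection{The boundary of the limit set}
To apply Proposition \ref{p:gap} we must know that the gap is small when $e_2$ is close to $\log2$. For this we raise the potential along the nodal set of $f_2$, in the same way as one cuts a domain along a nodal set.

\begin{lm}\label{l:cut}
Let $W$ be admissible, $0<g<e_2(W)-e_1(W)$ and $\eps>0$. There is an admissible $W'$ with $e_2(W')\le e_2(W)+\eps$ and $e_2(W')-e_1(W')=g$.
\end{lm}

\begin{proof}
We may assume that $\eps<g$. Let $f_2$ be a second eigenfunction. For $\eta>0$ and $M\ge0$, the potential $W_M=W+M\mathbf 1_{\{|f_2|\le\eta\}}$ is admissible. The functions $(\pm f_2-\eta)^+$ have disjoint supports and vanish where $W_M\neq W$. As $\eta\to0$ they converge in $H^1$ to $f_2^\pm$, whose Rayleigh quotients equal $e_2(W)$. So we can fix $\eta$ such that $e_2(W_M)\le e_2(W)+\eps$ for all $M$.

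As $M\to\infty$, a subsequence of the normalized first eigenfunctions of $W_M$ converges, weakly in $H^1_0(B)$ and strongly in $L^2$, to a function $f$ which vanishes on $\{|f_2|\le\eta\}$. Picone's identity gives
\[
\Q_W(f)-e_2(W)\|f\|^2=\int f_2^2\,|\nabla(f/f_2)|^2\ge0.
\]
Hence $\lim_{M\to\infty}e_1(W_M)\ge e_2(W)$. The gap $e_2(W_M)-e_1(W_M)$ is continuous in $M$, larger than $g$ for $M=0$ and smaller than $g$ for large $M$. So it takes the value $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:corner}]
In view of Proposition \ref{p:gauss}, only the upper bound remains. Let $\delta$ be small and let $W$ be admissible with $e_2(W)\le\log2+\delta$. We claim that $e_2(W)-e_1(W)\le3\delta$. Otherwise Lemma \ref{l:cut}, with $g=3\delta$ and $\eps=\delta/4$, gives a potential $W'$ with gap $3\delta$ and
\[
e_1(W')+e_2(W')\le2\log2-\delta/2.
\]
For small $\delta$ this contradicts Proposition \ref{p:gap}. We can therefore apply that proposition to $W$ itself. Since $g/\log(1/g)$ is increasing, we get
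\[
e_1(W)\ge\log2-\delta-C\frac{\delta}{\log(1/\delta)}.
\]
The right-hand side is continuous in $\delta$, so the bound passes to the closure $\A_\infty$.
\end{proof}

\section{Non-convexity and non-uniqueness}\label{s:proof}
In this last section we return to finite dimension and prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main} (1)]
The closure of a convex set is convex, so it is enough to consider $\overline{\E_d}$. Suppose that it is convex for infinitely many $d$. The set $\A_d$ is the closure of the sum of an affine image of $\overline{\E_d}$ and the quadrant $[0,\infty)^2$. So it is convex for these $d$, and by Theorem \ref{t:limit} the set $\A_\infty$ is convex. Then $\Phi$ is concave with $\Phi(0)\ge0$, and hence $\Phi(\delta)/\delta$ is non-increasing. But by Theorem \ref{t:corner} this ratio tends to $1$ as $\delta\to0$ and is strictly larger than $1$ for small $\delta>0$, a contradiction.
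\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (2)]
Set $L_\alpha(t)=\alpha t_1+(1-\alpha)t_2$. By the lower bound in \eqref{e:corner} we have $\min_{\A_\infty}L_{1/2}<\log2$. So we can fix $\overline\alpha\in(0,1/2)$ such that
\begin{equation}\label{e:abar}
\min_{\A_\infty}L_{\overline\alpha}<\log2.
\end{equation}
By the upper bound in \eqref{e:corner} we have $\Phi(0)=0$, and there is $\delta_0>0$ such that $\overline\alpha\,\Phi(\delta)<(1-\overline\alpha)\delta$ for $0<\delta\le\delta_0$. Consequently, for every $\alpha\in(0,\overline\alpha]$,
\begin{equation}\label{e:isolated}
t\in\A_\infty,\quad t_2\le\log2+\delta_0,\quad L_\alpha(t)\le\log2\qquad\Longrightarrow\qquad t=P.
\end{equation}
We also fix $\underline\alpha\in(0,\overline\alpha)$ such that $(1-\underline\alpha)(\log2+\delta_0)>\log2$.

For $\alpha\in[\underline\alpha,\overline\alpha]$, let $M_d(\alpha)$ be the set of the minimum points of $L_\alpha$ on $\A_d$. Comparison with two balls shows that the minimum is at most $\log2+o(1)$. So the sets $M_d(\alpha)$ are non-empty and uniformly bounded. We say that $t\in M_d(\alpha)$ is {\it low} if $t_2\le\log2+\delta_0$, and {\it high} if $t_2\ge\log2+\delta_0$. By Theorem \ref{t:limit} (1) and \eqref{e:isolated}, the low points converge to $P$ as $d\to\infty$, uniformly in $\alpha$.

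Let $d$ be large. The set of the $\alpha$ for which $M_d(\alpha)$ contains a low point is closed, and it contains $\underline\alpha$ since $t_1\ge0$. The set of the $\alpha$ for which $M_d(\alpha)$ contains a high point is also closed. It contains $\overline\alpha$, because by \eqref{e:abar} and Theorem \ref{t:limit} (2) the points of $M_d(\overline\alpha)$ stay away from $P$. These two sets cover the interval $[\underline\alpha,\overline\alpha]$, so they have a common point $\alpha^{(d)}$. Let $t',t''\in M_d(\alpha^{(d)})$ be low and high respectively. Then $t'_2-t'_1=o(1)$, while
\[
\alpha^{(d)}(t''_2-t''_1)=t''_2-L_{\alpha^{(d)}}(t'')\ge\delta_0-o(1).
\]

It remains to check that every $t\in M_d(\alpha)$ is attained by an open set. Apply Theorem \ref{t:known} (1) to
\[
F(\lambda)=\max_{i=1,2}\frac{\lambda_i}{\mu_d(1+2t_i/d)}.
\]
Since $t\in\A_d$, we obtain a quasi-open set $\O$ of measure $\omega_d$ with $\ell_i(\O)\le t_i$. A quasi-open set is contained in open sets of almost the same measure, so the pair $(\ell_1,\ell_2)$ of any quasi-open set of measure $\omega_d$ belongs to $\A_d$. Hence $\ell_i(\O)=t_i$, and $\O$ minimizes $\alpha\lambda_1+(1-\alpha)\lambda_2$ among quasi-open sets. By Theorem \ref{t:known} (2) we may take $\O$ open. Finally, $\lambda_2(\O)-\lambda_1(\O)=(t_2-t_1)\,2\mu_d/d$ and $2\mu_d/d=d/2+o(d)$. So the sets which attain $t'$ and $t''$ have the required properties.
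\end{proof}

\end{document}
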